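\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\begin{document}

\title{A Planck-scale bound on the quantum gravity parameter from the breakup of cosmic-ray nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compact momentum space deforms the density of states by a factor that depends on a minimal length $\lambda=\lambda_0\,l_{\rm Pl}$. Nozari, Khodadi and Gorji inserted the ${\mathbf S}^3$ measure in the $SU(2)$ Nambu-Jona-Lasinio model and obtained $\lambda_0\lesssim1.4\times10^{16}$. We show that their three observables can be refitted exactly throughout that range, and we replace them with the stability of fast nuclei. If the measure counts the states of all fields and energy and momentum are additive, photons obey $\omega^2=k^2-\lambda^2k^4/5$, and a sufficiently fast nucleus radiates in vacuum. We express the radiated power through the structure functions measured in electron scattering. Correlated nucleons open the process at a value of $\lambda^2$ that is $4.6$ times below the free-nucleon threshold. For any composition up to iron, the most energetic cosmic ray gives $\lambda_0<0.96$ at its nominal energy and $\lambda_0<1.9$ at the lower end of its energy range. The nominal result corresponds to a quadratic dispersion scale above $2.8\times10^{19}$ GeV, four times the strongest air-shower limit, and it requires no shower simulation. The stronger limits known to us all assume protons at the highest energies.
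\begin{description}
\item[{\bf Key Words}]: Phenomenology of Quantum Gravity, Minimal Length, Nuclear Structure Functions, Cosmic Rays.
\item[{\bf PACS numbers}]: 04.60.Bc, 11.30.Cp, 25.30.Fj, 98.70.Sa
\end{description}
\end{abstract}

\section{Introduction}
Many approaches to quantum gravity (QG) contain a shortest length, and a simple way to model it is to make momentum space compact \cite{Snyder}. For the three-sphere, momentum integrals acquire the measure
\begin{equation}\label{measure}
\frac{w(p)\,d^3p}{(2\pi)^3},\qquad w(p)=\frac{1}{\sqrt{1-\lambda^2p^2}},\qquad p<\frac1\lambda ,
\end{equation}
where $\lambda=\lambda_0/E_{\rm Pl}$ and $E_{\rm Pl}=1.22\times10^{19}$ GeV.\footnote{We set $\hbar=c=1$.} The natural expectation is $\lambda_0\sim1$. Nozari, Khodadi and Gorji \cite{NKG} used this measure in the Nambu-Jona-Lasinio (NJL) model and found $\lambda_0\lesssim1.4\times10^{16}$ from the pion mass. Limits on related minimal-length models are reviewed in Ref.~\cite{Review}. The tightest laboratory values refer to the centre of mass of macroscopic bodies and weaken greatly when applied to their constituents.

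Astrophysics constrains the scale $M_{\rm LV}$ in the photon dispersion relation $\omega^2=k^2-k^4/M_{\rm LV}^2$. The timing of GRB 221009A gives $M_{\rm LV}>6.9\times10^{11}$ GeV \cite{LHAASO}, and the muon content of air showers gives $2.4\times10^{14}$ GeV \cite{Muon}. The depth of shower maximum has recently given $7\times10^{18}$ GeV, in a simulation that its authors describe as a toy analysis with undeformed electrons \cite{Xmax}. Limits from the absence of cosmogenic photons need a proton component at the highest energies \cite{GZK}.

The closest earlier work is that of Gagnon and Moore \cite{GM}, which builds on the vacuum Cherenkov argument \cite{CG}. They showed that a hadron feels a quartic dispersion term much less than a photon does, so that a fast proton can radiate. Taking the most energetic cosmic ray to be a proton, they reached $M_{\rm LV}\gtrsim3\times10^{22}$ GeV, and they remarked that a limit of this kind persists for nuclei. Present data favour heavy nuclei at these energies \cite{Snowmass,UF}. Nuclei are usually treated either as single particles emitting soft photons \cite{SMS} or by dividing the energy among free nucleons \cite{PSV}. For a quartic term, however, the threshold photon is hard, and whether a nucleus can emit it is a question of nuclear dynamics.

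We answer that question with measured quantities. Hadronic structure was brought into vacuum Cherenkov radiation by D\'iaz and Klinkhamer \cite{DK}, for a proton and a constant shift of the photon speed. Writing a photon flux through structure functions is also familiar from the equivalent-photon method \cite{EPA}. The new elements here are a positive, monotone lower bound on the power radiated by an arbitrary nucleus, the use of data at Bjorken $x>2$ to go below the nucleon threshold, and the resulting limit.

Section 2 explains why the static NJL observables must be replaced. Section 3 derives the dispersion relation implied by (\ref{measure}). Section 4 computes the emission and obtains the bound, and section 5 compares it with earlier limits.

\section{NJL Model and Its Calibration}
The two-flavor model has a cutoff $\Lambda$, a coupling $G$ and a bare quark mass $m_0$. Let $M$ be the constituent mass, $E=\sqrt{p^2+M^2}$ and $N_c=3$. The deformed relations of Ref.~\cite{NKG} are
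\begin{equation}\label{njl1}
|\langle\bar uu\rangle|=\frac{N_cM}{\pi^2}\int_0^\Lambda\frac{wp^2dp}{E},\qquad
f_\pi^2=\frac{N_cM^2}{2\pi^2}\int_0^\Lambda\frac{wp^2dp}{E^3},
\end{equation}
\begin{equation}\label{njl2}
1=\frac{2N_cG}{\pi^2}\int_0^\Lambda\frac{wp^2dp}{E}\,\frac{4E^2}{4E^2-m_\pi^2},
\end{equation}
and the corresponding gap equation is
\begin{equation}\label{gap}
\frac{m_0}{M}=1-\frac{2N_cG}{\pi^2}\int_0^\Lambda\frac{wp^2dp}{E}.
\end{equation}
The data are $|\langle\bar uu\rangle|^{1/3}=251$ MeV, $f_\pi=92.3$ MeV and $m_\pi=139.3$ MeV. Since these same data fix the parameters, the fit has to be repeated at each $\lambda$. It succeeds for every $\lambda\le0.25\ {\rm GeV}^{-1}$, as we now show.

Put $b=\Lambda/M\in[3/2,3]$ and
\[
j_n=\int_0^b \frac{w(Mt)\,t^2dt}{(1+t^2)^{n/2}} .
\]
At $\lambda=0$ one has $j_1=\frac12(b\sqrt{1+b^2}-\sinh^{-1}b)$ and $j_3=\sinh^{-1}b-b/\sqrt{1+b^2}$. Thus $(j_1,j_3)=(0.755,0.363)$ at $b=3/2$ and $(3.834,0.870)$ at $b=3$.

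At fixed $b$, the product $M^2j_3$ increases strictly with $M$. The equation for $f_\pi$ therefore has a unique continuous solution $M(b)$, which does not exceed its undeformed value. This gives $M<394$ MeV and $\Lambda<1.19$ GeV. Hence $1\le w<1.05$ in all the integrals, and in turn $M>245$ MeV.

The equation for the condensate becomes
\begin{equation}
R(b)\equiv\frac{j_1}{j_3^{3/2}}=\frac{\sqrt{3/8}}{\pi}\,\frac{|\langle\bar uu\rangle|}{f_\pi^3}=3.92 .
\end{equation}
The bounds on $w$ give $R(3/2)<1.05\times3.46<3.64$ and $R(3)>4.72/1.05^{3/2}>4.38$. A solution exists by continuity. Because $2M>m_\pi$, Eq.~(\ref{njl2}) then gives $G>0$, and Eq.~(\ref{gap}) gives $m_0>0$.

All three observables are thus reproduced exactly for every $\lambda_0\le3\times10^{18}$. They constrain $\lambda_0$ in this range only if the parameters are known independently. We need an effect that vanishes at $\lambda=0$ for all values of the hadronic parameters.

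\section{Compact Momentum Space and Deformed Dispersion}
We interpret the measure through two assumptions, which go beyond the single quark loop of Ref.~\cite{NKG}.
\begin{itemize}
\item[(A1)] The measure (\ref{measure}) counts the one-particle states per unit volume and polarization of all elementary fields, including the photon. A state labelled by $p$ has energy $\sqrt{p^2+M^2}$, where $M$ is the mass of the field.
\item[(A2)] The theory is invariant under ordinary translations, and under rotations in the frame of the microwave background. Energy and wave vector are therefore additive and conserved.
\end{itemize}
As in Refs.~\cite{GM,Xmax}, all fields share one low-energy limiting speed. This requires the usual tuning of radiative corrections \cite{Collins}. Assumption (A2) excludes doubly special relativity models in which the conservation laws are also deformed.

It is known that a deformed measure can be traded for a deformed dispersion relation \cite{Measure}. Here the relation is fixed uniquely. In a periodic box, wave vectors have density $d^3k/(2\pi)^3$. Take the energy to increase with $k$, and equate the two counts of states below a given energy:
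\begin{equation}\label{count}
\frac{k^3}{3}=\int_0^pw(p')\,p'^2dp'=\frac{\arcsin\lambda p-\lambda p\sqrt{1-\lambda^2p^2}}{2\lambda^3}.
\end{equation}
Thus $k=p\,[1+\lambda^2p^2/10+O(\lambda^4p^4)]$, and the photon satisfies
\begin{equation}\label{disp}
\omega^2=k^2-\eta k^4+O(\lambda^4k^6),\qquad \eta\equiv M_{\rm LV}^{-2}=\frac{\lambda^2}{5}.
\end{equation}
Adding collinear momenta along geodesics of the round sphere would instead give $k=\arcsin(\lambda p)/\lambda$ and $\eta=\lambda^2/3$. We keep the smaller coefficient, which gives the weaker limit.

A hadron shares its momentum among many partons, so its quartic term is much smaller. For a coefficient common to all fields at the scale $10^{11}$ GeV, Table II of Ref.~\cite{GM} shows that the proton, neutron and photon inherit the fractions $0.00546$, $0.00553$ and $0.769$. We normalize $\lambda$ on the physical photon. Normalizing it at $10^{11}$ GeV would multiply our limits on $\lambda_0$ by $1.14$. The nucleon coefficient is then $s\eta$ with $s\simeq0.007$.

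For a nucleus with mass number $A$, mass $M_A\le Am_p$ and Lorentz factor $\gamma$, define
\begin{equation}
p_N=m_p\gamma,\qquad g=\eta\,p_N^4 ,
\end{equation}
where $m_p$ is the proton mass. The deformation shifts the squared nucleon mass by $-sg$. We use hadronic data only for $g\le15\ {\rm GeV}^2$, where this shift is at most $12\%$. In that range we neglect the deformation of the nucleus, and we estimate the error in section 4.4.

\section{Quantum Gravity Corrections to Nuclear Stability}

\subsection{Radiated Power}
Let an unpolarized nucleus with four-velocity $u$ emit a photon $(\omega,{\bf k})$ at an angle $\theta$ to its motion. The hadronic system receives the four-momentum $q=-(\omega,{\bf k})$, with
\begin{equation}\label{Q}
Q^2\equiv-q^2=\eta k^4>0 .
\end{equation}
This transfer is spacelike, as in electron scattering. To first order in $\alpha$, the sum over all hadronic final states $X$ is therefore the usual tensor
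\begin{align}
W_{\mu\nu}&=\frac{1}{4\pi M_A}\sum_X(2\pi)^4\delta^4(M_Au+q-P_X)\,\langle A|J_\mu|X\rangle\langle X|J_\nu|A\rangle\nonumber\\
&=W_1\Big(-g_{\mu\nu}+\frac{q_\mu q_\nu}{q^2}\Big)+W_2\Big(u_\mu-\frac{\nu q_\mu}{q^2}\Big)\Big(u_\nu-\frac{\nu q_\nu}{q^2}\Big).
\end{align}
Here $\nu=u\cdot q$, and $W_1,W_2\ge0$. The two photon polarizations are purely spatial and orthogonal to ${\bf k}$. Their sum gives $2W_1+\gamma^2\theta^2W_2$ at small angles, so the rate is
\begin{align}\label{rate0}
\Gamma&=\frac{1}{2M_A\gamma}\int\frac{d^3k}{(2\pi)^32k}\,(4\pi\alpha)(4\pi M_A)\,(2W_1+\gamma^2\theta^2W_2).
\end{align}
Expanding $\nu=-\gamma(\omega-vk\cos\theta)$, with $v$ the speed of the nucleus, gives
\begin{equation}\label{nu}
2\nu=\frac{\gamma Q^2}{k}-\frac{k}{\gamma}-\gamma k\theta^2 .
\end{equation}
Since $\nu>0$, we have $\theta^2<\eta k^2$. The neglected terms have relative size $\eta k^2$ or $\gamma^{-2}$. In the applications below they are at most $10^{-3}$ for $\lambda_0\le10^{16}$, and about $10^{-19}$ for $\lambda_0\sim1$.

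Using $d^3k=\pi k^2dk\,d\theta^2$ and $|d\theta^2|=2\,d\nu/(\gamma k)$, we find
\begin{equation}\label{rate}
\Gamma=\frac{\alpha}{\gamma^2}\int dk\,d\nu\,(2W_1+\gamma^2\theta^2W_2)\,\Theta(\theta^2),
\end{equation}
with $\theta^2$ given by (\ref{nu}). As a check, a heavy point charge has $W_1=0$ and $W_2=Z^2\delta(\nu)$. Equation (\ref{rate}) then gives the Frank-Tamm spectrum $d\Gamma/dk=\alpha Z^2\theta^2$.

Introduce the structure functions per nucleon, $F_1=m_pW_1/A$ and $F_2=\nu W_2/A$, and the variables
\begin{equation}
x=\frac{Q^2}{2m_p\nu},\qquad
\xi=\frac{2x}{1+\sqrt{1+4x^2m_p^2/Q^2}},\qquad
z=\frac{k}{p_N}=\Big(\frac{Q^2}{g}\Big)^{1/4}.
\end{equation}
The Nachtmann variable $\xi$ \cite{Nachtmann} obeys $Q^2/x=Q^2/\xi-m_p^2\xi$. Equation (\ref{nu}) therefore factorizes:
\begin{equation}\label{B}
B\equiv m_p^2z^2\gamma^2\theta^2=Q^2\Big(1-\frac zx\Big)-m_p^2z^2=(\xi-z)\Big(\frac{Q^2}{\xi}+m_p^2z\Big).
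\end{equation}
We weight (\ref{rate}) with the photon energy and use $dk/k=dQ^2/(4Q^2)$ and $|d\nu|/\nu=dx/x$. The radiated power is
\begin{equation}\label{power}
{\cal P}=\frac{\alpha A}{4}\int\frac{dQ^2}{Q^2}\int\frac{dx}{x}\,\Theta(\xi-z)\Big[\frac{z^2Q^2}{x}F_1+BF_2\Big].
\end{equation}
This formula includes elastic recoil, nuclear breakup and hadron production, with all final-state interactions.

Both terms in (\ref{power}) are non-negative. Moreover $B\ge(\xi-z)Q^2/\xi$ for $\xi\ge z$, and at fixed $Q^2$
\[
\frac{dx}{x}=\frac{Q^2+m_p^2\xi^2}{Q^2-m_p^2\xi^2}\,\frac{d\xi}{\xi}\ge\frac{d\xi}{\xi}.
\]
Hence the photons emitted in any kinematic window ${\cal W}$ carry the power
\begin{equation}\label{lower}
{\cal P}_{\cal W}\ge\frac{\alpha A}{4}\int_{\cal W}dQ^2\,\frac{d\xi}{\xi^2}\,\max\Big\{\xi-\Big(\frac{Q^2}{g}\Big)^{1/4},\,0\Big\}\,F_2 .
\end{equation}
The right-hand side is non-decreasing in $g$. It needs $F_2$ only inside ${\cal W}$, so unmeasured regions cannot cancel it.

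A point $(\xi,Q^2)$ contributes once $g>Q^2/\xi^4$. At fixed $x$,
\begin{equation}\label{thr}
\frac{Q^2}{\xi^4}=\frac{m_p^2}{\xi^2(1-\xi/x)}\ge\frac{27m_p^2}{4x^2},
\end{equation}
with equality at $\xi=2x/3$, where $Q^2=4x^2m_p^2/3$. For $x=1$ this is the free-nucleon threshold $g=5.94\ {\rm GeV}^2$ that underlies Ref.~\cite{GM}. The absolute threshold of a nucleus lies at $x=M_A/m_p$. For iron it requires the whole nucleus to recoil intact at $Q\simeq60$ GeV, far beyond any measurable form factor, so it cannot be used as a bound. What matters is the largest $x$ at which the nucleus is known to respond.

\subsection{Quasi-Elastic Emission}
We first exclude $g>15\ {\rm GeV}^2$, so that we never need the structure of a strongly deformed hadron. Our astrophysical assumption is the following.
\begin{itemize}
\item[(A3)] Cosmic rays are protons or nuclei with $A\le56$, in any proportions. They are accelerated by electric fields ${\cal E}\le{\cal E}_{\max}=10^{14}$ V/m, more than $1$ pc from the Earth. Fragments keep the Lorentz factor of their parent, as in standard propagation calculations.
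\end{itemize}
The field limit equals $cB$ for a magnetic field of $3\times10^9$ G. It leaves out only the close surroundings of compact objects.

Take the window $0.8\le Q^2/{\rm GeV}^2\le1.2$, $x\ge1$. For a proton, the dipole form factors give
\[
\int_{x\ge1}F_2\,\frac{dx}{x}=\frac{G_E^2+\tau G_M^2}{1+\tau}>0.05,\qquad\tau=\frac{Q^2}{4m_p^2}.
\]
In a nucleus, the nucleon-averaged strength of about $0.03$ is spread over the quasi-elastic peak around $x=1$ \cite{BDS}. For all species we use only
\begin{equation}\label{floor1}
\int_{x\ge1}F_2\,\frac{dx}{x}\ge10^{-3}.
\end{equation}
In the band $10\le g/{\rm GeV}^2\le15$ we have $z\le0.589$. Equation (\ref{B}) gives
\[
\frac{B}{Q^2}\ge1-z-\frac{m_p^2}{\sqrt{gQ^2}}\ge0.099 ,
\]
and (\ref{power}) then yields
\begin{equation}\label{P1}
\frac{{\cal P}_{\cal W}}{A}\ge\frac{\alpha}{4}\,(0.4\ {\rm GeV}^2)(0.099)(10^{-3})>3.6\times10^{17}\ {\rm eV/m}.
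\end{equation}
This is at least $3600$ times the power per nucleon that the accelerator can supply.

Fluctuations cannot carry a particle through the band either. Let $p_1=(10\ {\rm GeV}^2/\eta)^{1/4}$. The band has width $0.1067\,p_1$ in $p_N$, and the photons have $0.531\,p_1\le k\le0.589\,p_1$. Since $dp_N/dt\le e{\cal E}_{\max}$, a particle that crosses must stay in the band for at least $t_0=0.106\,p_1/(e{\cal E}_{\max})$ after its last entry.

By (\ref{P1}), more than $600$ emissions are expected in the time $t_0$. At most $55$ of them can break up the nucleus. Each of the others lowers $p_N$ by at least $k/56$, and twelve of these outweigh the largest possible gain in that time. A crossing therefore allows at most $66$ emissions during $t_0$. The Poisson tail bounds its probability per attempt by
\[
e^{-600}\,(600\,e/66)^{66}<e^{-380}.
\]
We conclude that every cosmic ray has
\begin{equation}\label{ceiling}
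g<15\ {\rm GeV}^2 .
\end{equation}

\subsection{Emission from Correlated Nucleons}
Short-range correlations allow a photon to take more than the average momentum of one nucleon. Jefferson Lab experiment E02-019 measured $F_2$ in this region with a $5.766$ GeV beam \cite{Fomin}. At the scattering angle $18^\circ$, its data on $^4$He, Be, C, Cu and Au cover $1<\xi<1.25$. The structure function per nucleon falls smoothly with $\xi$ and is nearly the same for all the heavier targets. Iron was measured at $x>1$ in Ref.~\cite{Arrington}, with a similarly weak dependence on $A$.

At $18^\circ$, the point $\xi=1.25$ has $Q^2=2.89\ {\rm GeV}^2$ and $x=2.39$. We choose the window
\begin{equation}\label{window}
2.80\le Q^2/{\rm GeV}^2\le2.95,\qquad1.23\le\xi\le1.25 ,
\end{equation}
which lies within $5$ mrad of that setting. For $30<A\le56$ we use only
\begin{equation}\label{floor2}
F_2\ge10^{-10}\qquad\mbox{in the window (\ref{window})}.
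\end{equation}

This floor is far below anything the experiment could have measured. By the Mott formula it corresponds to $4\times10^{-41}\ {\rm cm^2\,sr^{-1}\,GeV^{-1}}$ per nucleon. The interval in $\xi$ spans $24$ MeV in scattered energy. With the $80\ \mu$A beam, a target of $1\ {\rm g/cm^2}$ and an aperture of $10$ msr, it would give less than one count per day. The experiment instead determined the slope of the structure function over $1<\xi<1.25$ to about $4\%$.

For $g\ge1.3\ {\rm GeV}^2$ we have $z\le(2.95/1.3)^{1/4}<1.228$ throughout the window. Inequality (\ref{lower}) gives
\begin{equation}\label{P2}
\frac{{\cal P}_{\cal W}}{A}\ge\frac{\alpha}{4}\,(0.15\ {\rm GeV}^2)\,\frac{0.02\,(1.24-1.228)}{1.25^2}\,10^{-10}>0.02\ {\rm GeV/m}.
\end{equation}
Nuclei thus radiate at a value of $g$ that is $5.94/1.3\simeq4.6$ times below the free-nucleon threshold.

\subsection{The Most Energetic Cosmic Rays}
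Consider an observed event of energy $E_*\le3.2\times10^{11}$ GeV, and put $p_*=E_*/56$. Suppose that $\eta p_*^4\ge1.3\ {\rm GeV}^2$.

The primary and each of its ancestors after acceleration have energy at least $E_*$. They therefore have $p_N\ge E_*/A\ge p_*$, and so $g\ge1.3\ {\rm GeV}^2$. By (\ref{ceiling}) they also have
\[
p_N<(15/1.3)^{1/4}p_*<1.85\,p_* ,
\]
which forces $A>30$. Hence (\ref{P2}) applies along the whole trajectory.

Photons in the window have $k<1.23\,p_*<7.1\times10^9$ GeV, and the power exceeds $0.6$ GeV/m. The mean free path for emission is therefore below $1.2\times10^{10}$ m, and more than $2\times10^6$ emissions are expected in one parsec.

On the other hand, the energy at the source is below $56\,(15\ {\rm GeV}^2/\eta)^{1/4}$, while each photon removes at least $(2.8\ {\rm GeV}^2/\eta)^{1/4}$. At most $85$ such photons can be emitted. The probability of arrival is below $e^{-10^6}$, so the supposition is excluded. Using (\ref{disp}), we obtain
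\begin{equation}\label{main}
\boxed{\;\lambda_0<0.96\,\Big(\frac{3.2\times10^{20}\ {\rm eV}}{E_*}\Big)^2\;}
\end{equation}
or equivalently
\begin{equation}\label{mainM}
M_{\rm LV}>2.8\times10^{19}\ {\rm GeV}\,\Big(\frac{E_*}{3.2\times10^{20}\ {\rm eV}}\Big)^2 .
\end{equation}
No NJL parameter enters these limits. Table 1 evaluates them for the leading events of three observatories.

\begin{table}[h]
\begin{center}
\caption{\footnotesize Limits for any composition with $A\le56$. The Fly's Eye energy is $(3.2\pm0.9)\times10^{20}$ eV. The other two rows use nominal energies.}
\begin{tabular}{|l|c|c|c|}\hline
Event & $E_*$ ($10^{20}$ eV) & $M_{\rm LV}$ (GeV) $>$ & $\lambda_0<$\\ \hline
Fly's Eye \cite{FE}, nominal & 3.2 & $2.8\times10^{19}$ & 0.96\\
Fly's Eye, lower end & 2.3 & $1.4\times10^{19}$ & 1.9\\
Telescope Array \cite{TA} & 2.44 & $1.6\times10^{19}$ & 1.7\\
Pierre Auger \cite{Auger} & 1.66 & $7.7\times10^{18}$ & 3.6\\ \hline
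\end{tabular}
\end{center}
\end{table}

It remains to estimate the neglected deformation of the nucleons. The photon energy is shifted by $-\eta z^3p_N^3/2$. The energy of $n$ participating nucleons changes by about $ns\eta p_N^3/2$ at most, and the shifts of the spectators cancel. The effective $g$ thus changes by a fraction $ns/z^3$. This is about $1\%$ at the threshold of section 4.3, where $n=3$, and $6\%$ in section 4.2, where $n=1$. These changes reduce (\ref{P1}) and (\ref{P2}) by no more than about $30\%$ and affect neither conclusion. Indeed, (\ref{main}) would survive even if the floor (\ref{floor2}) were a thousand times smaller. The dominant uncertainty is the event energy.

\section{Summary and Conclusions}
The static observables of the NJL model can absorb the ${\mathbf S}^3$ measure, but the stability of a fast nucleus cannot. Under assumptions (A1) and (A2), the measure fixes the photon dispersion relation. Equation (\ref{power}) then gives the vacuum radiation of any nucleus in terms of its electron-scattering response. With (A3) and the conservative floors (\ref{floor1}) and (\ref{floor2}), this yields $\lambda_0\lesssim1$. Table 2 compares the result with earlier limits.

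\begin{table}[h]
\begin{center}
\caption{\footnotesize Comparison of limits. Published values of $M_{\rm LV}$ are converted with $\lambda_0=\sqrt5\,E_{\rm Pl}/M_{\rm LV}$. The nucleon-threshold row is Eq.~(\ref{thr}) at $x=1$, applied at the energy $E_*/56$. The last three rows use the nominal Fly's Eye event.}
\begin{tabular}{|l|l|c|c|}\hline
Method & Condition & $M_{\rm LV}$ (GeV) & $\lambda_0$\\ \hline
NJL pion mass \cite{NKG} & no refit & -- & $1.4\times10^{16}$\\
GRB timing \cite{LHAASO} & source model & $6.9\times10^{11}$ & $4.0\times10^{7}$\\
Shower muons \cite{Muon} & simulation & $2.4\times10^{14}$ & $1.1\times10^{5}$\\
Shower maximum \cite{Xmax} & toy simulation & $7\times10^{18}$ & $3.9$\\
Nucleon threshold & $A\le56$ & $1.3\times10^{19}$ & $2.1$\\
{\bf This work} & $A\le56$ & $\mathbf{2.8\times10^{19}}$ & {\bf 0.96}\\ \hline
Proton decay by emission \cite{GM} & proton primary & $3\times10^{22}$ & $10^{-3}$\\ \hline
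\end{tabular}
\end{center}
\end{table}

The limit on $\lambda_0$ is sixteen orders of magnitude below that of Ref.~\cite{NKG}. In $\lambda_0^2$ it improves the best air-shower result by a factor of about $16$ at the nominal energy, and by about $4$ at the lower end. To our knowledge it is the strongest limit on a subluminal quartic dispersion term that does not require protons among the most energetic cosmic rays.

The result has three limitations. First, if the record event was a proton, the limit of Ref.~\cite{GM} is stronger, and we do not improve it under that hypothesis. Second, the bound grows as the square of the largest admitted mass number, so primaries as heavy as gold \cite{UH} would weaken it by a factor of $12$. Third, it does not apply to theories that evade (A2) through deformed conservation laws.

Given the uncertainty in $E_*$, the value $\lambda_0=1$ is reached but not yet excluded. Inequality (\ref{lower}) shows that laboratory work can take the next step. A nonzero nuclear response established at a smaller value of $Q/\xi^2$ would tighten the bound on $\lambda_0$ in direct proportion.

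\begin{thebibliography}{99}
\bibitem{Snyder} H. S. Snyder, Phys. Rev. {\bf 71} (1947) 38.
\bibitem{NKG} K. Nozari, M. Khodadi and M. A. Gorji, arXiv:1512.07779.
\bibitem{Review} P. Bosso, G. G. Luciano, L. Petruzziello and F. Wagner, arXiv:2305.16193.
\bibitem{LHAASO} Z. Cao {\it et al.} (LHAASO), Phys. Rev. Lett. {\bf 133} (2024) 071501.
\bibitem{Muon} N. S. Martynenko, G. I. Rubtsov, P. S. Satunin, A. K. Sharofeev and S. V. Troitsky, Phys. Rev. D {\bf 111} (2025) 063010.
\bibitem{Xmax} N. S. Martynenko, G. I. Rubtsov, P. S. Satunin, A. K. Sharofeev and S. V. Troitsky, arXiv:2608.05106.
\bibitem{GZK} M. Galaverni and G. Sigl, Phys. Rev. Lett. {\bf 100} (2008) 021102; Pierre Auger Collaboration, JCAP {\bf 01} (2022) 023.
\bibitem{GM} O. Gagnon and G. D. Moore, Phys. Rev. D {\bf 70} (2004) 065002, arXiv:hep-ph/0404196.
\bibitem{CG} S. Coleman and S. L. Glashow, Phys. Lett. B {\bf 405} (1997) 249; T. Jacobson, S. Liberati and D. Mattingly, Phys. Rev. D {\bf 67} (2003) 124011.
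\bibitem{Snowmass} A. Coleman {\it et al.}, arXiv:2205.05845.
\bibitem{UF} M. Unger and G. R. Farrar, arXiv:2312.13273.
\bibitem{SMS} A. Saveliev, L. Maccione and G. Sigl, arXiv:1101.2903.
\bibitem{PSV} A. Yu. Petrov, M. Schreck and A. R. Vieira, arXiv:2603.05679.
\bibitem{DK} J. S. D\'iaz and F. R. Klinkhamer, arXiv:1504.01324.
\bibitem{EPA} V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. {\bf 15} (1975) 181; A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, Phys. Rev. Lett. {\bf 117} (2016) 242002.
\bibitem{Collins} J. Collins, A. Perez, D. Sudarsky, L. Urrutia and H. Vucetich, Phys. Rev. Lett. {\bf 93} (2004) 191301.
\bibitem{Measure} S. Hossenfelder, Class. Quantum Grav. {\bf 23} (2006) 1815; G. Amelino-Camelia, M. Arzano, G. Gubitosi and J. Magueijo, arXiv:1309.3999.
\bibitem{Nachtmann} O. Nachtmann, Nucl. Phys. B {\bf 63} (1973) 237.
\bibitem{BDS} O. Benhar, D. Day and I. Sick, Rev. Mod. Phys. {\bf 80} (2008) 189.
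\bibitem{Fomin} N. Fomin {\it et al.}, Phys. Rev. Lett. {\bf 105} (2010) 212502, arXiv:1008.2713.
\bibitem{Arrington} J. Arrington {\it et al.}, Phys. Rev. Lett. {\bf 82} (1999) 2056, arXiv:nucl-ex/9811008.
\bibitem{FE} D. J. Bird {\it et al.}, Astrophys. J. {\bf 441} (1995) 144.
\bibitem{TA} Telescope Array Collaboration, Science {\bf 382} (2023) 903.
\bibitem{Auger} Pierre Auger Collaboration, Astrophys. J. Suppl. {\bf 264} (2023) 50.
\bibitem{UH} B. T. Zhang {\it et al.}, arXiv:2405.17409.
\end{thebibliography}

\end{document}
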